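\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\re}{{\rm Re\,}}
\newcommand{\im}{{\rm Im\,}}
\newcommand{\eps}{\varepsilon}
\newcommand{\N}{{\mathbb N}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\tef}{transcendental entire function}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Connected escaping sets]{Connected escaping sets that omit a half-line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rippon and Stallard asked whether the escaping set $I(f)$ of a transcendental entire function can be connected when its complement contains an unbounded closed connected set. We show that it can. For $f(z)=2z^2e^z$, both $I(f)$ and the fast escaping set are connected, although no point of $(-\infty,-6]$ escapes. This follows from a necessary and sufficient condition for $I(f)$ to be connected, which holds, with no restriction on growth, for a class of real functions with finitely many singular values. We also show that every unbounded closed connected set meets the escaping set of $e^z$. It follows that, for escaping sets, being a spider's web, being a weak spider's web and being connected are three different properties.
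\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a {\tef} with iterates $f^n$, $n\geq 0$. We write $F(f)$ for the {\it Fatou set}, which is the largest open set where these iterates form a normal family, and $J(f)=\C\setminus F(f)$ for the {\it Julia set}. Our subject is the connectedness of the {\it escaping set}
\[
I(f)=\{z: f^n(z)\to\infty \text{ as } n\to\infty\};
\]
see~\cite{BR} for a survey. Eremenko~\cite{E} proved that $J(f)=\partial I(f)$, and conjectured that $I(f)$ has no bounded components. This conjecture is now known to be false~\cite{MRW}, but the corresponding statement is true~\cite{RS05} for the {\it fast escaping set} $A(f)$ of Bergweiler and Hinkkanen~\cite{BH}. As in~\cite{RS12}, this set can be written as
\[
A(f)=\bigcup_{L\geq 0}f^{-L}(A_R(f)),\quad A_R(f)=\{z:|f^n(z)|\geq M^n(R),\text{ for } n\geq 0\},
\]
where $M(r)=\max_{|z|=r}|f(z)|$ and $R$ is so large that $M^n(R)\to\infty$. It also satisfies $J(f)=\partial A(f)$.

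In many of the cases where $I(f)$ is known to be connected, it is a {\it spider's web}~\cite{RS12}. This means that it is connected and contains the boundaries of an increasing sequence of bounded simply connected domains that exhaust the plane. Osborne, Rippon and Stallard~\cite{ORS} call a connected set a {\it weak spider's web} if its complement contains no unbounded closed connected set. Thus
\begin{equation}\label{chain}
\text{spider's web}\;\Longrightarrow\;\text{weak spider's web}\;\Longrightarrow\;\text{connected}.
\end{equation}
Connected escaping sets also occur in the exponential family. Rempe~\cite{R10} proved that $I(f)$ is connected for $f(z)=e^z$, and other parameters were treated in~\cite{J} and~\cite{R11}. By a result of Sixsmith~\cite[Theorem 1.4]{Si}, the escaping set of an exponential map is never a spider's web.

In~\cite{RS19}, Rippon and Stallard proved that a disconnected escaping set has infinitely many unbounded components. Their argument starts from an unbounded closed connected set in $\C\setminus I(f)$, and in~\cite[Section 9]{RS19} they asked whether such a set can also exist when $I(f)$ is connected. In other words, can $I(f)$ be connected without being a weak spider's web? Our first result answers this question.

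\begin{theorem}\label{main1}
Let $f(z)=2z^2e^z$. Then $I(f)$ and $A(f)$ are connected, and $I(f)\cap(-\infty,-6]=\emptyset$.
\end{theorem}

We deduce this from a general criterion. Let $S(f)$ denote the set of {\it singular values} of $f$, that is, its critical values and finite asymptotic values, and let $\Sp$ denote the class of transcendental entire functions for which $S(f)$ is finite.

\begin{theorem}\label{main2}
Let $f\in\Sp$ and let $K=[q,p]$, where $q\leq p$ are real. Suppose that
\begin{itemize}
\item[(i)] $f(K)\subset K$, and $f(x)$ is real and greater than $x$, for $x>p$;
\item[(ii)] $S(f)\subset[q,\infty)$, and all finite asymptotic values of $f$ lie in $K$.
\end{itemize}
Then the following are equivalent:
\begin{itemize}
\item[(a)] $I(f)$ is connected;
\item[(b)] $\C\setminus f^{-2}(K)$ is connected;
\item[(c)] $\C\setminus f^{-1}(K)$ is connected, and the component of $f^{-1}(K)$ that contains $K$ is bounded.
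\end{itemize}
\end{theorem}

Note that (c) allows the other components of $f^{-1}(K)$ to be unbounded. These are closed connected sets of non-escaping points, and this is what makes Theorem~\ref{main1} possible.

After some preliminaries in Section 2, we prove in Section 3 that (c) implies (a), and we complete the proof of Theorem~\ref{main2} in Section 4. Like Jarque~\cite{J} and Rempe~\cite{R11}, we study the forward images of a closed connected set $X$ that might separate $I(f)$. In their work the asymptotic value is accessible from $I(f)$, so escaping curves cut the plane into strips which confine these images. There are no such strips when the asymptotic value lies in $F(f)$, as it does in Theorem~\ref{main1}. We use the following dichotomy instead. If the closures of the images of $X$ all miss $K$, then $X$ can cut off only Fatou points. If one of them meets $K$, then the later images are trapped in a domain where $f$ has finite degree and so are bounded. A monodromy argument then gives a domain that contains $I(f)$ and misses $X$.

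In Section 5 we apply the criterion to the functions $\lambda z^2e^z$, whose parameter plane was studied by Fagella and Garijo~\cite{FG}. For positive parameters we obtain a complete answer.

\begin{theorem}\label{main3}
Let $f(z)=\lambda z^2e^z$, where $\lambda>0$, and let $\lambda_0=\frac12t_0e^2=1.028\ldots$, where $t_0$ is the positive solution of $te^{t+1}=1$.
\begin{itemize}
\item[(a)] If $\lambda>\lambda_0$, then $I(f)$ and $A(f)$ are connected, and neither of them is a weak spider's web.
\item[(b)] If $\lambda\leq\lambda_0$, then $I(f)$ and $A(f)$ are disconnected.
\end{itemize}
\end{theorem}

In Section 6 we allow escaping asymptotic values. We first extend the theorem of~\cite{R10} beyond the exponential family.

\begin{theorem}\label{main4}
Let $f\in\Sp$ and $q\in\R$. If $S(f)\subset[q,\infty)$ and $f(x)>x$, for $x\geq q$, then $I(f)$ is connected.
\end{theorem}

It is pointed out in~\cite{RS19} that the non-escaping set of $e^z$ contains an unbounded connected set, so this function was a natural candidate for their question. Our last result shows that no such set is closed.

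\begin{theorem}\label{main5}
Let $f(z)=e^z$. Then every unbounded closed connected set meets $I(f)$. Hence $I(f)$ is a weak spider's web but not a spider's web.
\end{theorem}

By Theorems~\ref{main1} and~\ref{main5}, neither implication in~\eqref{chain} can be reversed for escaping sets.

\section{Basic properties of functions in the class $\Sp$}

In this section we collect the tools that we need. Let $f\in\Sp$ and put $S=S(f)$. Then each iterate $f^n$, $n\in\N$, belongs to $\Sp$, and
\[
f:\C\setminus f^{-1}(S)\to\C\setminus S
\]
is a covering map. This has two standard consequences.

First, let $B\neq\C$ be a simply connected domain, let $w\in B$, and suppose that $B\cap S\subset\{w\}$. Then, on each component of $f^{-1}(B)$, the function $f$ is either a proper map onto $B$ or a universal covering of $B\setminus\{w\}$. The second case occurs for some component if and only if $w$ is an asymptotic value.

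Second, let $W$ be a domain and $w_0\in W\setminus S$. Loops in $W\setminus S$ based at $w_0$ permute the points of $f^{-1}(w_0)$, by path lifting. Since $f^{-1}(S)$ is discrete,
\begin{equation}\label{mono}
f^{-1}(W)\text{ is connected if and only if this action is transitive.}
\end{equation}

We also use the following results of Eremenko and Lyubich~\cite[Lemma 1 and Theorem 1]{EL}.

\begin{lemma}\label{EL}
Let $f\in\Sp$. Then $I(f)\subset J(f)$ and, if $R$ is sufficiently large,
\begin{equation}\label{expand}
|zf'(z)|\geq 2|f(z)|,\quad\text{whenever } |f(z)|\geq R.
\end{equation}
\end{lemma}

For the rest of this section we assume that
\begin{equation}\label{gamma}
f\in\Sp,\quad \Gamma=[q,\infty),\quad S\subset\Gamma\quad\text{and}\quad f(\Gamma)\subset\Gamma.
\end{equation}
This holds in Theorems~\ref{main2} and~\ref{main4}. We fix $R>|q|$ such that~\eqref{expand} holds and $S\subset\{w:|w|<R\}$, and we put $\Delta=\C\setminus\Gamma$. The components of $f^{-1}(\Delta)$ are called {\it fundamental domains}. Each of them is mapped conformally onto $\Delta$ and is disjoint from $\Gamma$, and their union is dense in $\C$.

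\begin{lemma}\label{fund}
Suppose that~\eqref{gamma} holds. Let $U$ be a fundamental domain and let $\phi:\Delta\to U$ be the inverse of $f|_U$.
\begin{itemize}
\item[(a)] If $w\in\C$ is not an asymptotic value of $f$, then $\phi$ is bounded on $\Delta\cap B$, for some disc $B$ with centre $w$.
\item[(b)] If $X\subset U$ is closed in $\C$, then each point of $\overline{f(X)}\setminus f(X)$ is an asymptotic value of $f$.
\item[(c)] There exists $C>0$ such that $|z|\leq C|f(z)|^{1/2}$, for all $z\in\overline U$ with $|f(z)|>R$.
\end{itemize}
\end{lemma}

\begin{proof}
{\it (a)} If $B$ is small enough, then every component of $f^{-1}(B)$ is bounded. The set $\Delta\cap B$ has at most two components, and $\phi$ maps each of them into a single component of $f^{-1}(B)$.

{\it (b)} Suppose that $z_k\in X$ and $f(z_k)\to w$, where $w$ is not an asymptotic value. By part (a), the sequence $(z_k)$ is bounded. It therefore has a limit point $z\in X$, and $f(z)=w$.

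{\it (c)} By~\eqref{expand}, we have $\phi(w)\neq0$ and $|w\phi'(w)/\phi(w)|\leq\frac12$, for $w\in\Delta$ with $|w|\geq R$. Such a point $w$ can be joined to $-R$ within $\Delta$ by a radial segment and at most half of the circle $\{|\zeta|=R\}$. Integration along this path gives
\[
\log|\phi(w)|\leq\log|\phi(-R)|+\tfrac12\bigl(\pi+\log(|w|/R)\bigr).
\]
This proves the estimate in $U$, and it extends to $\overline U$ by continuity.
\end{proof}

Finally we need two facts from plane topology. Part (a) is used for the same purpose in~\cite{J} and~\cite{R11}, and part (b) can be found in~\cite[page 143]{N}.

\begin{lemma}\label{top}
\begin{itemize}
\item[(a)] If $Y\subset\C$ is disconnected, then there is a closed connected set $X\subset\C\setminus Y$ such that $Y$ meets at least two components of $\C\setminus X$.
\item[(b)] If $T$ is a bounded component of a closed set $E\subset\C$, then there is a polygonal Jordan curve in $\C\setminus E$ that surrounds $T$.
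\end{itemize}
\end{lemma}

\begin{proof}[Proof of part (a)]
Take disjoint open sets $O_1$ and $O_2$ that cover $Y$, and points $y_j\in Y\cap O_j$. Let $G_1$ be the component of $O_1$ that contains $y_1$, and let $G_2$ be the component of $\C\setminus\overline{G_1}$ that contains $y_2$. Then $X=\partial G_2\subset\partial G_1$ is disjoint from $Y$ and separates $y_1$ from $y_2$. The closed sets $\overline{G_2}$ and $\C\setminus G_2$ are connected and cover $\C$, so their intersection $X$ is connected, by the unicoherence of the plane.
\end{proof}

\section{Connected escaping sets}

In this section we prove that (c) implies (a) in Theorem~\ref{main2}. For a set $X\subset\C$ we write $X_n=f^n(X)$. Our first lemma deals with sets whose images keep away from $\Gamma$.

\begin{lemma}\label{closed}
Suppose that~\eqref{gamma} holds. Let $X$ be a connected set such that $X_n$ is closed and disjoint from $\Gamma$, for all $n\geq0$. Then at most one component of $\C\setminus X$ meets $I(f)$.
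\end{lemma}

\begin{proof}
Let $W_n$ be the component of $\C\setminus X_n$ that contains $\Gamma$, and let $G_n=\C\setminus(X_n\cup W_n)$ be the union of the other components. We claim that
\begin{equation}\label{Gn}
f(G_n)\subset G_{n+1},\quad\text{for } n\geq0.
\end{equation}
Since $X_n$ is connected and $X_{n+1}\subset\Delta$, the set $X_n$ lies in a fundamental domain $U$. Let $\phi:\Delta\to U$ be the inverse branch of $f$, and put
\[
Z=(\C\setminus U)\cup\phi(W_{n+1}\setminus\Gamma).
\]
A domain remains connected when a closed half-line contained in it is removed, so $\phi(W_{n+1}\setminus\Gamma)$ is connected. Its closure contains $\partial U$, because $f(\partial U)\subset\Gamma$ and $W_{n+1}$ is a neighbourhood of $\Gamma$. Also, each point of $\C\setminus U$ can be joined to $\partial U$ by a segment in $\C\setminus U$. Hence $Z$ is connected. Since $Z$ contains $\Gamma$ and misses $X_n$, we have $Z\subset W_n$.

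Now let $z\in G_n$. Then $z\notin Z$, so $z\in U$ and $f(z)\notin W_{n+1}$. Moreover $f(z)\notin X_{n+1}$, since $f$ is injective on $U$. This proves~\eqref{Gn}.

By~\eqref{Gn}, the iterates of $f$ omit $\Gamma$ on the open set $G_0$. So $G_0\subset F(f)$ by Montel's theorem, and $G_0\cap I(f)=\emptyset$ by Lemma~\ref{EL}.
\end{proof}

From now until the end of Section 4, $f$ and $K$ satisfy hypotheses (i) and (ii) of Theorem~\ref{main2}. Then
\[
K\cap I(f)=\emptyset\quad\text{and}\quad f((p,\infty))\subset(p,\infty)\subset I(f).
\]
We put $S'=S\setminus K$, choose $p'>p$ such that $S'\subset(p',\infty)$, and use the following notation:
\begin{itemize}
\item $\Omega=\C\setminus[p',\infty)$;
\item $V$ is the component of $f^{-1}(\Omega)$ that contains $K$;
\item $T$ is the component of $f^{-1}(K)$ that contains $K$.
\end{itemize}
Thus $K\subset T\subset V$, and $\Omega\setminus K$ contains no singular values.

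\begin{lemma}\label{trap}
If $T$ is bounded, then $V$ is covered by the closures of finitely many fundamental domains, and there exists $R_1>0$ such that
\begin{equation}\label{double}
|f(z)|\geq2|z|,\quad\text{for } z\in V,\ |z|\geq R_1.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{top} part (b), there is a Jordan curve $\sigma$ that surrounds $T$ and satisfies $f(\sigma)\cap K=\emptyset$. Let $D$ be an open $\eps$-neighbourhood of $K$ such that $\overline D\subset\Omega\setminus f(\sigma)$.

The domain $\Omega$ is starlike with respect to $p$, so moving points radially towards $p$ gives a deformation retraction of $\Omega$ onto the convex set $\overline D$. The points that move stay in $\Omega\setminus K$, over which $f$ is a covering. The deformation therefore lifts to a deformation retraction of $V$ onto $V\cap f^{-1}(\overline D)$. So the latter set is connected. It contains $T$ and misses $\sigma$, and hence
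\begin{equation}\label{core}
V\cap f^{-1}(\overline D)\text{ is bounded.}
\end{equation}

Fix $w_1\in D\cap\Delta$. Since $\Delta\subset\Omega$, each fundamental domain that meets $V$ lies in $V$, and it contains a preimage of $w_1$. By~\eqref{core}, there are only finitely many such domains, and their closures cover $V$.

The compact set $\{w:|w|\leq R\}\setminus D$ contains no asymptotic values. So, by Lemma~\ref{fund} part (a) and~\eqref{core}, the set $\{z\in V:|f(z)|\leq R\}$ is bounded. Now~\eqref{double} follows from Lemma~\ref{fund} part (c).
\end{proof}

Next we construct domains that have connected preimages. Given a base point $w_0\in(p,p')$ and $s\in S'$, the {\it lasso} of $s$ is the loop that runs along the real axis from $w_0$ towards $s$, passing above the other points of $S'$ on small semicircles, goes once round $s$, and returns the same way. Up to homotopy in $\C\setminus S$, the lassos can be drawn in any neighbourhood of $[w_0,\infty)$.

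We call a domain $W$ {\it admissible} if $(p,\infty)\subset W$, $K\cap W=\emptyset$, and the component of $\C\setminus W$ that contains $K$ is bounded.

\begin{lemma}\label{adm}
Suppose that condition (c) of Theorem~\ref{main2} holds. If $W$ is an admissible domain, then so is $f^{-1}(W)$.
\end{lemma}

\begin{proof}
Let $T_W$ be the component of $\C\setminus W$ that contains $K$. The closed sets $\C\setminus W$ and $[p',\infty)$ are disjoint, so $T_W$ is also a bounded component of their union. By Lemma~\ref{top} part (b), there is a polygonal Jordan curve $\sigma\subset W\cap\Omega$ that surrounds $T_W$. Let $w_0$ be the largest real point of $\sigma$. Then $p<w_0<p'$, the interval $K$ lies inside $\sigma$, and $(w_0,\infty)$ lies outside $\sigma$.

It follows that the fundamental group of $\C\setminus(K\cup S')$ at $w_0$ is generated by $\sigma$ and the lassos. Since $f^{-1}(\C\setminus K)$ is connected, this group acts transitively on $f^{-1}(w_0)$, by~\eqref{mono}. All the generators can be drawn in $W\setminus S$. So, by~\eqref{mono} again, $f^{-1}(W)$ is connected.

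The domain $f^{-1}(W)$ contains $(p,\infty)$ and misses $K$, since both of these sets are forward invariant. Let $T'$ be the component of $\C\setminus f^{-1}(W)$ that contains $K$. Then $f(T')$ is a connected subset of $\C\setminus W$ that meets $K$, so $f(T')\subset T_W\subset\Omega$. Hence $T'\subset V$ and $f$ is bounded on $T'$. Thus $T'$ is bounded, by~\eqref{double}.
\end{proof}

We can now prove the main result of this section. The case $Y=I(f)$ shows that (c) implies (a). The extra generality will be used for $A(f)$.

\begin{theorem}\label{suff}
Suppose that hypotheses (i) and (ii) and condition (c) of Theorem~\ref{main2} hold. Let $Y$ be a set such that $f^{-1}(Y)=Y$ and $(p,\infty)\subset Y\subset I(f)$, and suppose that $Y$ contains every escaping point whose orbit lies in $V$. Then $Y$ is connected.
\end{theorem}

\begin{proof}
Let $X\subset\C\setminus Y$ be closed and connected. By Lemma~\ref{top} part (a), it is enough to show that at most one component of $\C\setminus X$ meets $I(f)$. Each set $X_n$ is connected and disjoint from $Y$, so
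\begin{equation}\label{miss}
X_n\cap(p,\infty)=\emptyset,\quad\text{for } n\geq0.
\end{equation}

First suppose that $\overline{X_n}\cap K=\emptyset$, for all $n\geq0$. Then, by~\eqref{miss}, each $X_n$ is disjoint from $\Gamma$, and hence each $X_n$ lies in a fundamental domain. Since all finite asymptotic values lie in $K$, Lemma~\ref{fund} part (b) shows, by induction, that each $X_n$ is closed. The conclusion now follows from Lemma~\ref{closed}.

Now suppose that $\overline{X_N}\cap K\neq\emptyset$, for some $N\geq0$. Since $f(K)\subset K$ and $f(\overline{X_n})\subset\overline{X_{n+1}}$, the set $\overline{X_n}$ meets $K$ for all $n\geq N$, and so $X_n$ meets the open set $V$. By~\eqref{miss}, $X_n$ is a connected subset of $f^{-1}(\Omega)$. Hence
\[
X_n\subset V,\quad\text{for } n\geq N.
\]
For $n\geq N$, a point of $X_n$ therefore has its whole orbit in $V$. It does not belong to $Y$, so it does not escape, and its modulus is less than $R_1$ by~\eqref{double}.

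Thus $L=K\cup\overline{X_N}$ is a compact connected set on which the iterates of $f$ are uniformly bounded. Let $W$ be the unbounded component of $\C\setminus L$. By the maximum principle, the iterates are uniformly bounded on $\C\setminus W$. So $I(f)\subset W$, and $W$ is admissible. By Lemma~\ref{adm}, $f^{-N}(W)$ is connected. This set contains $I(f)$ and is disjoint from $X$, which completes the proof.
\end{proof}

\section{Disconnected escaping sets}

In this section we show that $I(f)$ is disconnected when condition (c) fails.

\begin{proof}[Proof of Theorem~\ref{main2}]
In view of Theorem~\ref{suff}, we have to prove that (a) implies (b) and that (b) implies (c).

Suppose that (a) holds. The open set $\C\setminus f^{-2}(K)=f^{-2}(\C\setminus K)$ contains $I(f)$. By path lifting, the image under $f^2$ of each of its components contains $\C\setminus(K\cup S(f^2))$, and hence contains points of $(p,\infty)$. So each component meets the connected set $I(f)$, and (b) follows.

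Now suppose that (b) holds, and put $W=f^{-1}(\C\setminus K)$, so that $f^{-1}(W)$ is connected. By Picard's theorem, $f(f^{-1}(W))$ is dense in $W$, so $W$ is connected. It remains to show that $T$ is bounded, and we assume that it is not.

Let $W'$ be the component of $\C\setminus T$ that contains $W$. Since $T\cup\{\infty\}$ is connected, $W'$ is simply connected. It contains $(p,\infty)$ and misses $K$, so the fundamental group of $W'\setminus S$ at a point $w_0\in(p,p')$ is generated by the lassos. By~\eqref{mono}, applied to $W\subset W'$, the group that they generate acts transitively on $f^{-1}(w_0)$. The lassos do not meet $\Lambda=(-\infty,p]$, so another application of~\eqref{mono} shows that
\begin{equation}\label{left}
\C\setminus f^{-1}(\Lambda)\text{ is connected.}
\end{equation}

Since $T$ is unbounded, $K$ contains a singular value $s$. We lift the ray $t\mapsto s-t$, $t>0$, under $f$. Any lift of an initial part of this ray can be continued, with an arbitrary choice at each critical point, until it tends to $\infty$, and the resulting curve is injective.

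If $s$ is an asymptotic value, then $f$ maps some domain as a universal covering onto a punctured disc with centre $s$. So there is a lift that also tends to $\infty$ as $t\to0$. If $s$ is a critical value, then two different lifts start from a critical point over $s$. They cannot meet again, for then $\im f$ would vanish on a Jordan curve and $f$ would be constant.

In both cases $f^{-1}(\Lambda)$ contains a simple curve that tends to $\infty$ in both directions. This curve separates the plane, and $\C\setminus f^{-1}(\Lambda)$ is dense, so we have a contradiction to~\eqref{left}.
\end{proof}

\section{Examples of connected escaping sets}

We begin with a case in which condition (c) holds automatically.

\begin{corollary}\label{one}
Let $f$ and $K$ satisfy hypotheses (i) and (ii) of Theorem~\ref{main2}. If $S(f)\cap K=\{a\}$ and $f(a)=a$, then condition (c) holds, so $I(f)$ is connected.
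\end{corollary}

\begin{proof}
Every loop in $\C\setminus S$ based outside $K$ is homotopic in $\C\setminus S$ to a loop that avoids $K$. So $f^{-1}(\C\setminus K)$ is connected, by~\eqref{mono}. The only singular value in the simply connected domain $\Omega$ is $a$, and $V$ contains a preimage of $a$, namely $a$ itself. Hence $f:V\to\Omega$ is proper, and $T$ is compact.
\end{proof}

To treat $A(f)$ we use the following result of Rippon and Stallard~\cite[Theorem 2.7]{RS12}.

\begin{lemma}\label{fast}
Let $f$ be a {\tef}, let $0<\eps<1$ and $\mu(r)=\eps M(r)$, and let $r_0>0$ be such that $\mu(r)>r$, for $r\geq r_0$. If there exists $L\in\N$ such that $|f^{n+L}(z)|\geq\mu^n(r_0)$, for all $n\in\N$, then $z\in A(f)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main3}]
The function $f(z)=\lambda z^2e^z$ has critical points $0$ and $-2$, with critical values $0$ and $v=4\lambda e^{-2}$.

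Its only finite asymptotic value is $0$. Indeed, if $f$ had a finite non-zero limit along a curve to $\infty$, then a continuous branch of $z+2\log z$ would be bounded on a tail of this curve. Taking real parts shows that the curve would eventually lie in the left half-plane. Then $\log z=o(|z|)$ on the curve, which gives a contradiction.

The function $f(x)/x=\lambda xe^x$ increases from $0$ to $\infty$ on $(0,\infty)$. So $f$ has a unique positive fixed point $p$, and hypotheses (i) and (ii) of Theorem~\ref{main2} hold with $K=[0,p]$. If $t=v/2=2\lambda e^{-2}$, then $f(v)/v=(te^{t+1})^2$. Therefore
\[
v>p\quad\text{if and only if}\quad\lambda>\lambda_0.
\]

{\it (a)} Let $\lambda>\lambda_0$. Then $S(f)\cap K=\{0\}$, so condition (c) holds and $I(f)$ is connected, by Corollary~\ref{one}.

We now check that Theorem~\ref{suff} applies to the completely invariant set $Y=A(f)$. Since $M(r)=f(r)$, for $r>0$, we have $(p,\infty)\subset A(f)$. In a fundamental domain, both $z$ and $f(z)$ avoid $[0,\infty)$, so both have continuous arguments with values in $(0,2\pi)$. The difference $\arg f(z)-2\arg z-\im z$ is then constant, and so $\im z$ is bounded in each fundamental domain. By Lemma~\ref{trap}, $\im z$ is bounded in $V$. Since $f(z)\to\infty$ as $z\to\infty$ in $V$, it follows that $\re z$ is bounded below in $V$. Hence $|z|-\re z$ is bounded in $V$, and there exists $\eps\in(0,1)$ such that
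\[
|f(z)|=e^{\re z-|z|}M(|z|)\geq\eps M(|z|),\quad\text{for } z\in V.
\]
By Lemma~\ref{fast}, every escaping point whose orbit lies in $V$ belongs to $A(f)$. So $A(f)$ is connected.

Finally, $f(x)$ is positive for $x<0$ and tends to $0$ as $x\to-\infty$. So $f$ maps some half-line $(-\infty,x_0]$ into $K$, and this half-line is disjoint from $I(f)$.

{\it (b)} Let $\lambda\leq\lambda_0$. Then $f((-\infty,0])=[0,v]\subset K$, so $T$ contains $(-\infty,p]$. By Theorem~\ref{main2}, $I(f)$ is disconnected. Since
\[
A(f)\subset I(f)\subset J(f)\subset\overline{A(f)},
\]
the set $A(f)$ is also disconnected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Since $2>\lambda_0$, both $I(f)$ and $A(f)$ are connected. We have $f(1/4)<1/4$, so $p>1/4$. Also $0<f(x)\leq72e^{-6}<1/4$, for $x\leq-6$. Hence $f$ maps $(-\infty,-6]$ into $K$.
\end{proof}

{\it Remark.} There are similar examples of every positive integer order and of infinite order. Let $g(z)=2z^2e^z$, and take $f(z)=g(z^k)$, where $k\in\N$, or $f(z)=g(\cosh z-1)$. In each case $S(f)=\{0,v\}$ with $v=8e^{-2}$, the only finite asymptotic value is $0$, the function $f(x)/x$ increases from $0$ to $\infty$ on $(0,\infty)$, and $f(v)>v$. So $I(f)$ is connected, by Corollary~\ref{one}. On a half-line along which the inner function tends to $-\infty$ through real values, all sufficiently distant points are mapped into $K$ and do not escape.

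\section{Escaping asymptotic values}

In this section we prove Theorems~\ref{main4} and~\ref{main5}. The additional tool is the following lemma. By a {\it continuum} we mean a compact connected set with more than one point. Recall that if $E\subset\C$ is closed and connected and has more than one point, then each point of $E$ lies in arbitrarily small continua contained in $E$.

\begin{lemma}\label{attach}
Let $f$ and $q$ be as in Theorem~\ref{main4}. Then every continuum that meets $[q,\infty)$ contains infinitely many points of $I(f)$.
\end{lemma}

\begin{proof}
Note that~\eqref{gamma} holds and $\Gamma\subset I(f)$. Let $R$ be as in Section 2, and let $H=\{\zeta:\re\zeta>\log R\}$. By~\eqref{expand}, $f$ is increasing on $[R,\infty)$. The logarithmic change of variable~\cite[Section 2]{EL} gives a univalent function $\Phi$ on $H$ such that
\[
f(e^{\Phi(\zeta)})=e^\zeta,\text{ for }\zeta\in H,\quad\text{and}\quad\Phi(\log f(x))=\log x,\text{ for } x\geq R.
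\]
By~\eqref{expand}, we have $|\Phi'|\leq\frac12$. Put $b_0=\log R+7$, $b_n=\log f^n(e^{b_0})$ and
\[
Q_n=\{\zeta:\re\zeta>b_n,\ |\im\zeta|<2\pi\}.
\]
The sequence $(b_n)$ increases to $\infty$, and $\Phi$ maps $[b_{n+1},\infty)$ increasingly onto $[b_n,\infty)$. Since $H$ is convex, induction on $k$ shows that $\Phi^k$ is defined on $\overline{Q_n}$, for $0\leq k\leq n$, and that
\begin{equation}\label{shadow}
|\Phi^k(\zeta)-\Phi^k(\re\zeta)|\leq2\pi/2^k,\quad\text{for }\zeta\in\overline{Q_n}.
\end{equation}
In particular, $\Phi^n(\zeta)\to\infty$ as $\zeta\to\infty$ in $\overline{Q_n}$. So the open set $P_n=\Phi^n(Q_n)$ satisfies $\partial P_n\subset\Phi^n(\partial Q_n)$.

Suppose that some continuum $E$ meets $\Gamma$ and contains only finitely many escaping points. We replace $E$ by a forward image, and then by a small subcontinuum. We may thus assume that $E\cap I(f)=\{e^c\}$, where $c>b_0+8$, and that $E=\exp E'$, where $E'$ is a continuum with $c\in E'\subset\{\zeta:|\zeta-c|<1\}$.

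We have $c=\Phi^n(c_n)$, where $c_n=\log f^n(e^c)\in Q_n$, so $c\in P_n$. By~\eqref{shadow}, the image under $\Phi^n$ of the vertical side of $Q_n$ lies within distance $2\pi$ of $b_0$, so it misses $E'$. If $\zeta$ lies on a horizontal side of $Q_n$, then $f^n(\exp\Phi^n(\zeta))=e^\zeta\in\Gamma$, so $\exp\Phi^n(\zeta)\in I(f)$. Also $\Phi^n(\zeta)\neq c$, by univalence, so $\Phi^n(\zeta)\notin E'$.

Thus $E'$ meets $P_n$ but not $\partial P_n$, and so $E'\subset P_n$. Hence $|f^n|>e^{b_n}$ on $E$, for all $n$. This means that $E\subset I(f)$, which is a contradiction.
\end{proof}

\begin{corollary}\label{images}
Let $f$ be as in Theorem~\ref{main4}, and let $X\subset\C\setminus I(f)$ be closed and connected. Then $X_n$ is closed, for all $n\geq0$.
\end{corollary}

\begin{proof}
All the sets $X_n$ miss $\Gamma$, so each of them lies in a fundamental domain. Suppose that $X_n$ is closed and $X_{n+1}$ is not. By Lemma~\ref{fund} part (b), $\overline{X_{n+1}}\setminus X_{n+1}$ is a finite non-empty subset of $\Gamma$. So $\overline{X_{n+1}}$ contains a continuum that meets $\Gamma$ and has only finitely many escaping points. This contradicts Lemma~\ref{attach}.
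\end{proof}

\begin{proof}[Proof of Theorem~\ref{main4}]
Let $X\subset\C\setminus I(f)$ be closed and connected. By Corollary~\ref{images} and Lemma~\ref{closed}, at most one component of $\C\setminus X$ meets $I(f)$. So $I(f)$ is connected, by Lemma~\ref{top} part (a).
\end{proof}

The second half of the next proof adapts an argument of Rempe~\cite{R11}.

\begin{proof}[Proof of Theorem~\ref{main5}]
The function $f(z)=e^z$ satisfies the hypotheses of Theorem~\ref{main4} with $q=0$. Suppose that $X\subset\C\setminus I(f)$ is closed, connected and unbounded. The lines $\{\im z=k\pi\}$, $k\in\Z$, lie in $I(f)$, so each $X_n$ lies in a horizontal strip of height $\pi$. By Corollary~\ref{images}, $X_{n+1}$ is closed. It does not contain $0$, so $\re z$ is bounded below on $X_n$. Hence, if $X_n$ is unbounded, then $\re z$ is unbounded above on $X_n$, and $X_{n+1}$ is unbounded. So all the sets $X_n$ are unbounded.

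Fix $z_0\in X$, and put $r_0=|z_0|+\pi$ and $r_n=M^n(r_0)$, where $M(r)=e^r$. Then $r_n\geq|f^n(z_0)|+\pi$, and so
\begin{equation}\label{height}
|\im z|\leq r_n,\quad\text{for } z\in X_n.
\end{equation}
Since $X_n$ is connected and unbounded, for each $n\in\N$ there exists $z_n\in X$ with $|f^n(z_n)|=r_n$. We claim that
\begin{equation}\label{levels}
r_j\leq|f^j(z_n)|\leq3r_j,\quad\text{for } 0\leq j\leq n.
\end{equation}
This holds for $j=n$. If it holds for $j+1$, then
\[
r_j\leq\re f^j(z_n)\leq r_j+\log3\leq2r_j,
\]
so it holds for $j$, by~\eqref{height}.

By~\eqref{levels}, the sequence $(z_n)$ is bounded, and each of its limit points lies in $X\cap A_{r_0}(f)$. This contradicts the choice of $X$. Together with Theorem~\ref{main4}, this shows that $I(f)$ is a weak spider's web. Finally, \cite[Theorem 1.4]{Si} states that $I(f)$ is not a spider's web if $S(f)$ is bounded and $f$ has a finite logarithmic asymptotic value, and this applies to $e^z$.
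\end{proof}

Theorem~\ref{main2} excludes escaping asymptotic values, and Theorem~\ref{main4} excludes non-escaping singular values. Our arguments do not cover functions that have both.\\

{\bf Question} Does Theorem~\ref{main2} remain true if $f$ is allowed to have asymptotic values in $(p,\infty)$?

\end{document}
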